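\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\kodd}{k_{\mathrm{odd}}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain} \newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}

\title{Free Rank of Symmetry and Products with Large Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $Y$ a finite connected complex with Euler characteristic prime to $p$. We show that the largest elementary abelian $p$-group acting freely on $Y\times (S^n)^k$ has rank $k$ when $n$ is odd and $n>(k+2)\dim Y$. Nothing is assumed about the action on homology or the size of $p$. For arbitrary $Y$ the same holds up to an additive error depending only on $Y$. This is a relative form of a theorem of Adem and Browder \cite{AB}, and it can be iterated to allow spheres of several dimensions.
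\end{abstract}

\section{Introduction}

A basic problem in transformation groups is to find the \emph{free $p$-rank} of a space $X$, the largest $r$ for which $(\Z/p)^r$ acts freely on $X$. The best known case is the rank conjecture, which predicts that a product of $k$ spheres has free $p$-rank at most $k$. It goes back to the work of Smith, Conner and Heller on one and two spheres \cite{Smith,Conner,Heller}. The difficulty is that an action on a product need not respect the factors. Thus there is no evident reason why one more sphere should raise the rank by only one.

In \cite{Carlsson}, Carlsson proves the conjecture for $(S^n)^k$ when the action on integral homology is trivial. For odd $p$, Adem and Browder remove this assumption in \cite{AB}. Okutan and Yal\c{c}{\i}n treat homologically trivial actions on spheres whose dimensions are large compared with their differences \cite{OY}. In \cite{Hanke}, Hanke allows arbitrary dimensions and shows that the free $p$-rank equals the number of odd-dimensional spheres, provided that $p>3\dim X$.

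Recently VandeBogert settled the case $p=2$, by proving that a free action of $(\Z/2)^r$ forces $\dim H^*(X;\F_2)\geq 2^r$ \cite{VdB}. The same paper announces the bound $(\dim H^*(X;\F_p))^{p-1}\geq p^r$ for all $p$, obtained with Walker. For odd $p$, this allows each sphere to contribute $(p-1)/\log_2 p>1$ to the rank. The bound $2^r$ itself fails for chain complexes at odd primes, by examples of Iyengar and Walker \cite{IW}.

In this paper, we show that at every odd prime a large odd sphere contributes exactly one to the rank and a large even sphere contributes nothing, up to an error depending only on the space it is multiplied with. Let $Y$ be a finite connected CW complex, and let $X$ be a finite CW complex with
\begin{equation}\label{product}
X\simeq Y\times (S^{n_1})^{k_1}\times\cdots\times (S^{n_\ell})^{k_\ell},\qquad n_j,k_j\geq 1.
\end{equation}
Put $D_j=\dim Y+k_1n_1+\cdots+k_jn_j$, and assume that
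\begin{equation}\label{gap}
n_j>(k_j+2)\,D_{j-1}\qquad\text{for }1\leq j\leq \ell. \tag{$*$}
\end{equation}
Write $\kodd$ for the sum of those $k_j$ with $n_j$ odd. Finally, set
\[
c(Y)=\left\{\begin{array}{ll} 0 & \text{if } p\nmid\chi(Y),\\ \dim H^*(Y;\F_p)-1 & \text{otherwise.}\end{array}\right.
\]

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $(\Z/p)^r$ act cellularly on a complex $X$ satisfying \eqref{product} and \eqref{gap}. Then some point of $X$ has a stabilizer of rank at least $r-\kodd-c(Y)$. In particular, if the action is free, then $r\leq \kodd+c(Y)$.
\end{theorem}

Rotating each odd sphere gives a free action of rank $\kodd$ on the product. Therefore, the theorem is sharp whenever $c(Y)=0$.

\begin{corollary}\label{exact}
Let $p$ be an odd prime not dividing $\chi(Y)$. Under \eqref{gap}, the product in \eqref{product} has free $p$-rank $\kodd$. For instance, $Y\times(S^n)^k$ has free $p$-rank $k$ for all odd $n>(k+2)\dim Y$.
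\end{corollary}

\begin{remark}
When $Y$ is a point and $\ell=1$, this is the bound of Adem and Browder. The complex $Y$ can have any fundamental group and any cohomology ring, and \eqref{gap} does not involve $p$. Taking $Y$ to be a product of even spheres, we obtain the rank conjecture in Hanke's sharp form, at all odd primes, for the products satisfying \eqref{gap}.
\end{remark}

We will not try to produce an action on $Y$ or on the partial products. We will work instead with truncations of the cochain complex of $X$, which always inherit the action. Let $E=(\Z/p)^r$ and let $K_j$ be the truncation of $C^*(X;\F_p)$ to degrees at most $D_j$. Its cohomology is that of the $j$th partial product. Write $\gamma_E(K_j)$ for the Krull dimension of $H^*(E;K_j)$. Theorem~\ref{main} will follow from the next statement.

\begin{theorem}\label{step}
For $1\leq j\leq\ell$,
\[
\gamma_E(K_j)\geq\left\{\begin{array}{ll}\gamma_E(K_{j-1})-k_j & \text{if } n_j \text{ is odd},\\ \gamma_E(K_{j-1}) & \text{if } n_j\text{ is even.}\end{array}\right.
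\]
\end{theorem}

The idea is that the gap in cohomology above degree $D_{j-1}$ lets us multiply up to $k_j+2$ elements of $K_{j-1}$. If the action on the new odd spheres is homologically trivial, this is enough to build $K_j$ from $K_{j-1}$ by $k_j$ mapping cones, each lowering the dimension by at most one. For a general action we pass to the kernel of the action on homology. This costs some dimension, but the action also forces some of the $k_j$ equations to coincide, and for odd $p$ the gain covers the loss. For even spheres, we show that a shift of $K_{j-1}$ is a retract of $K_j$.

\begin{remark}
These arguments do not prove the rank conjecture for arbitrary dimensions. Without \eqref{gap}, products of cochains from the small factors can involve the large spheres, and the mapping cone description breaks down.
\end{remark}

\section{Review of Equivariant Cochains}\label{review}

Throughout, $p$ is odd, $\F=\F_p$, and cohomology has coefficients in $\F$ unless stated otherwise.

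\subsection{Truncations}
For a subgroup $G\leq E$, let $\D(G)$ be the derived $\infty$-category of cochain complexes of $\F G$-modules. It is symmetric monoidal under $\otimes=\otimes_\F$ with the diagonal action. The group $H^i(G;M)$ consists of the homotopy classes of maps $\F[-i]\to M$. A map in $\D(G)$ is an equivalence exactly when it is an isomorphism on the underlying cohomology $H^*(M)$.

The complex $C=C^*(X)$ is a commutative (that is, $E_\infty$) algebra in $\D(E)$, and $H^*(G;C)$ is the Borel cohomology $H^*_G(X)$. We write $C_{\leq a}\to C$ for the truncation that keeps the cohomology in degrees at most $a$, and $\tau^{\geq a}$ for the complementary truncations. We will use the following universal property repeatedly: if $H^i(M)=0$ for $i>a$, then every map $M\to C$ factors through $C_{\leq a}$, uniquely up to homotopy. In particular, the cup product induces maps $C_{\leq a}\otimes C_{\leq b}\to C_{\leq a+b}$.

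\subsection{Growth of Cohomology}
We need the finiteness theorem of Evens \cite{Evens1}. If a finite group $Q$ acts linearly on a noetherian module $N$ over a commutative ring $R$, then $H^*(Q;N)$ is a noetherian $H^*(Q;R)$-module. Consequently, if $M\in\D(G)$ has finite-dimensional cohomology, then $H^*(G;M)$ is finitely generated over $H^{\mathrm{ev}}(G)$.

\begin{definition}
For such an $M$, let $\gamma_G(M)$ be the Krull dimension of $H^*(G;M)$. Equivalently, it is the \emph{growth rate}: the least $\gamma\geq0$ such that $\sum_{i\leq t}\dim H^i(G;M)=O(t^\gamma)$.
\end{definition}

Clearly $\gamma_G$ is unchanged by shifts and does not increase on passing to a retract. Its geometric meaning comes from the following theorem.

\begin{theorem}[Quillen, Theorem 7.7 of \cite{Quillen}]\label{quillen}
The number $\gamma_E(C)$ is the largest rank of the stabilizer of a point of $X$.
\end{theorem}

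The next facts are standard.

\begin{lemma}\label{growth}
Let $M\in\D(E)$ have cohomology of total dimension $b$, where $0<b<\infty$.
\begin{enumerate}
\item[(a)] For $G\leq E$, we have $\gamma_G(M)\leq\gamma_E(M)$.
\item[(b)] If $p\nmid\chi(M)$, then $\gamma_E(M)=r$.
\item[(c)] In all cases, $\gamma_E(M)\geq r-b+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E$ is a $p$-group, any $M'$ with finite-dimensional cohomology is a finite extension of shifts of $\F$. Hence $\gamma_E(M\otimes M')\leq\gamma_E(M)\leq r$. Taking $M'=\F[E/G]$ and applying Shapiro's lemma gives (a). The composite $\F\to M\otimes M^\vee\to\F$ is multiplication by $\chi(M)$. If this is a unit, then $\F$ is a retract of $M\otimes M^\vee$, which gives (b).

For (c), extend scalars to $\overline{\F}$ and put $c=r-\gamma_E(M)$. Modulo perfect complexes, $M$ is isomorphic to a module of complexity $r-c$. Such a module is free over the group algebra of some shifted subgroup of rank $c$ \cite{Kroll}, so $M$ is perfect over that algebra. For a non-acyclic perfect complex over $\overline{\F}[(\Z/p)^c]$, the Loewy lengths of the cohomology modules add up to at least $c+1$ (Theorem 3 of \cite{ABIM}). Thus $b\geq c+1$.
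\end{proof}

\section{Why does a gap in the dimensions help?}\label{gapsection}

Until the last section, we fix $j$ and abbreviate
\[
n=n_j,\quad m=k_j,\quad D=D_{j-1},\quad K=C_{\leq D},\quad K'=C_{\leq D+mn}.
\]
Let $X'$ be the product of $Y$ and the spheres of dimensions $n_1,\ldots,n_{j-1}$. By \eqref{gap}, we have $n>(m+2)D$, and any later sphere has dimension greater than $3(D+mn)$. So in degrees at most $3(D+mn)$, the cohomology ring of $X$ is that of $X'\times(S^n)^m$. In particular,
\[
H^*(K)=H^*(X'),\qquad H^*(K')=H^*(X')\otimes H^*((S^n)^m),
\]
and $H^i(X)=0$ for $D<i<n$. The lattice $\Lambda=H^n(X;\Z)$ has rank $m$, and we put $W=\Lambda\otimes\F=H^n(X)$. There is an exact triangle in $\D(E)$
\begin{equation}\label{triangle}
K\longrightarrow C_{\leq n}\longrightarrow W[-n]\longrightarrow K[1].
\end{equation}

The complex $K$ need not be a subalgebra of $C$. To record how many of its elements have been multiplied, we use a Rees construction. Consider sequences $M=(M(a))_{a\geq0}$ of objects of $\D(E)$, with
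\[
(M\otimes M')(a)=\bigoplus_{b+b'=a}M(b)\otimes M'(b').
\]
We call $a$ the \emph{weight}. Let $\C=C\otimes\F[s]$, where $s$ has weight $1$ and degree $0$. This is a commutative algebra with $\C(a)=C$ for every $a$.

\begin{lemma}\label{rees}
The sequence $\K(a)=C_{\leq aD}$ is a commutative algebra, and $\K\to\C$ is a map of commutative algebras. The class $s$ lifts to $H^0(E;\K(1))$, and
\[
s:\K(a)\to\K(a+1)
\]
is an equivalence for $1\leq a\leq m+1$.
\end{lemma}

\begin{proof}
Consider the sequences $M$ such that each $M(a)$ has cohomology only in degrees at most $aD$. They form a full subcategory that contains the unit and is closed under $\otimes$. The right adjoint of its inclusion is termwise truncation. The right adjoint of a symmetric monoidal functor is lax symmetric monoidal, and the adjunction passes to commutative algebras (Section 7.3.2 of \cite{Lurie}). This proves the first assertion.

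The class $s$ lifts by the universal property, and multiplication by $s$ is the natural map $C_{\leq aD}\to C_{\leq(a+1)D}$. This is an equivalence in the stated range, because $X$ has no cohomology in degrees $D<i\leq(m+2)D$.
\end{proof}

For $G\leq E$, the ring $\bigoplus_a H^*(G;\K(a))$ is associative and graded-commutative. Multiplication by $s$ identifies its pieces of weights $1$, $2$ and $3$. Therefore
\[
B=H^*(G;K)
\]
is an associative, graded-commutative ring under $x*y=s^{-1}(xy)$. It is finite over $H^*(G)$, it has $B^0=\F$, and $E/G$ acts on it by ring automorphisms. We will write $A$ for the even-degree part of $B$. This is a finitely generated commutative $\F$-algebra, and $B$ is a finitely generated $A$-module.

\section{Odd Spheres as Mapping Cones}

In this section and the next, $n$ is odd and $G$ is the kernel of the action of $E$ on $\Lambda$. Put $Q=E/G$. The connecting map of \eqref{triangle} gives a $Q$-equivariant linear map
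\[
f:W=H^0(G;W)\longrightarrow H^{n+1}(G;K)\subset A .
\]
When $D=0$, this is the transgression used by Carlsson \cite{Carlsson}, and the following is a relative version of his argument.

\begin{proposition}\label{cones}
We have $\gamma_G(K')\geq\dim A/(f(W))$.
\end{proposition}

\begin{proof}
We work in $\D(G)$. Choose a basis $w_1,\ldots,w_m$ of $W$ and put $f_i=f(w_i)$, regarded as a class of weight $1$. Let $P_i$ be the $\K$-module obtained as the cone of multiplication by $f_i$ on $\K$.

Pull \eqref{triangle} back along $w_i:\F\to W$. This gives a map from the cone of $f_i:\F[-n-1]\to K$ to $C$. It extends $K\to C$ and sends a generator in degree $n$ to $w_i$. In other words, we have a null-homotopy of $f_i$ in $\C(1)$. It determines a map of $\K$-modules $P_i\to\C$ extending $\K\to\C$. Define
\[
M_0=\K,\qquad M_i=P_1\otimes_\K\cdots\otimes_\K P_i .
\]
Since $\C$ is a commutative $\K$-algebra, the maps $P_i\to\C$ multiply to a map $M_m\to\C$.

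Let us first forget the group action. Then each $f_i$ becomes null, since $H^{n+1}(K)=0$. So $P_i$ is free over $\K$ on $1$ and a class of weight $1$ and degree $n$, which maps to $w_i$ and which we also call $w_i$. Hence
\begin{equation}\label{underlying}
H^*(M_i(a))=\bigoplus_{I\subset\{1,\ldots,i\}}H^*(\K(a-|I|))\cdot w_I ,
\end{equation}
where $w_I$ is the product of the $w_t$ with $t\in I$. Together with Lemma~\ref{rees}, this has two consequences.
\begin{enumerate}
\item[(i)] The map $s:M_i(a)\to M_i(a+1)$ is an equivalence for $i+1\leq a\leq m+1$.
\item[(ii)] The map $M_m(m+1)\to C$ identifies $H^*(M_m(m+1))$ with $\bigoplus_I H^*(X')w_I=H^*(K')$. It therefore factors through an equivalence $M_m(m+1)\simeq K'$.
\end{enumerate}
Both statements hold in $\D(G)$, since the maps are defined there and equivalences are detected on underlying cohomology.

Now set $N_i=H^*(G;M_i(i+1))$, so that $N_0=B$ and $N_m=H^*(G;K')$. For $i\leq m-1$, statement (i) identifies the weights $i+1$, $i+2$ and $i+3$ of $M_i$. Thus $x*y=s^{-1}(xy)$ makes $N_i$ a finitely generated $A$-module. For $1\leq i\leq m$, there is an exact triangle
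\[
M_{i-1}(i)[-n-1]\xrightarrow{\ f_i\ }M_{i-1}(i+1)\longrightarrow M_i(i+1).
\]
After identifying $M_{i-1}(i+1)$ with $M_{i-1}(i)$ by means of $s$, its long exact sequence gives an injection
\begin{equation}\label{injection}
N_{i-1}/f_iN_{i-1}\hookrightarrow N_i .
\end{equation}
For $i\leq m-1$ this injection is $A$-linear, because $M_{i-1}\to M_i$ is a map of $\K$-modules.

The support of $N_0$ is all of $\operatorname{Spec}A$. By Nakayama's lemma, the support of $N_{i-1}/f_iN_{i-1}$ is the part of the support of $N_{i-1}$ on which $f_i$ vanishes. It follows by induction that the support of $N_{m-1}/f_mN_{m-1}$ contains $\operatorname{Spec}A/(f_1,\ldots,f_m)$. So this module has growth rate at least $\dim A/(f(W))$. By \eqref{injection}, the same is true of $N_m$.
\end{proof}

\section{The Action on Homology}

Proposition~\ref{cones} concerns $G$, whereas we want to compare $K$ and $K'$ over $E$. The first lemma locates the dimension lost in passing to $G$. It is an algebraic analogue of Theorem~\ref{quillen}, and the proof is a transfer argument of the kind familiar from modular invariant theory. For $P\leq Q$, let $I_P$ be the ideal of $A$ generated by all $ga-a$ with $g\in P$ and $a\in A$.

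\begin{lemma}\label{inertia}
There is a subgroup $P\leq Q$ such that
\[
\gamma_E(K)\leq\rk P+\dim A/I_P .
\]
\end{lemma}

\begin{proof}
By the spectral sequence $H^*(Q;B)\Rightarrow H^*(E;K)$, it is enough to bound the growth rate of $H^*(Q;B)$ in the total degree. Let $S(Q)\subset H^*(Q)$ be the polynomial ring generated by the Bocksteins of the classes of degree one. The ring $A^Q$ is finitely generated, and $A$ and $B$ are finite over it. By Evens's theorem, $H^*(Q;B)$ is then finitely generated over $R=A^Q\otimes S(Q)$. Its growth rate is therefore $\dim R/\mathfrak q$ for some prime $\mathfrak q$ containing its annihilator.

Choose a prime $\mathfrak P$ of $A$ lying over $\mathfrak p=\mathfrak q\cap A^Q$, and let
\[
P=\{g\in Q: ga\equiv a \bmod \mathfrak P\text{ for all }a\in A\}.
\]
Then $I_P\subset\mathfrak P$, so $\dim A^Q/\mathfrak p=\dim A/\mathfrak P\leq\dim A/I_P$.

We claim that the ring homomorphisms $A^P\to A/\mathfrak P$ given by $b\mapsto gb$, for $g\in Q/P$, are distinct. If $g$ and $g'$ lie in different cosets, there is an $a\in A$ with $ga\not\equiv g'a$ modulo $\mathfrak P$. Put $b=\prod_{h\in P}ha$. Since $Q$ is abelian,
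\[
gb\equiv(ga)^{|P|}\quad\text{and}\quad g'b\equiv(g'a)^{|P|}\pmod{\mathfrak P}.
\]
These are different, because the Frobenius map of the domain $A/\mathfrak P$ is injective. This proves the claim.

By the linear independence of characters, there is now a $b\in A^P$ whose transfer $\beta=\sum_{g\in Q/P}gb$ is not in $\mathfrak p$. Suppose that $u\in S(Q)$ restricts to zero in $S(P)$. For every $x\in H^*(Q;B)$, the projection formula gives
\[
\beta ux=\operatorname{cor}_P^Q\big(b\cdot\operatorname{res}^Q_P(ux)\big)=0 .
\]
Hence $\beta u\in\mathfrak q$, and so $u\in\mathfrak q$. Thus $R/\mathfrak q$ is a quotient of $(A^Q/\mathfrak p)\otimes S(P)$, which has dimension at most $\dim A/I_P+\rk P$.
\end{proof}

The second lemma shows that this loss can be recovered. Estimates of this type for integral representations are the basis of \cite{AB}, and they require $p$ to be odd. We write $W_P$ for the coinvariants.

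\begin{lemma}\label{lattice}
For every $P\leq Q$, we have $\rk P+\dim W_P\leq m$.
\end{lemma}

\begin{proof}
Intersect a composition series of the $\Q P$-module $\Lambda\otimes\Q$ with $\Lambda$. This filters $\Lambda$ with torsion-free quotients of two kinds. The first is $\Z$ with the trivial action. The second is a rank one $\Z[\zeta_p]$-module, on which $P$ acts through a nontrivial character. Suppose there are $a$ quotients of the first kind and $b$ of the second, so that $m=a+(p-1)b$.

Since $\Z[\zeta_p]/(1-\zeta_p)=\F$, the mod $p$ reduction of each quotient has one-dimensional coinvariants. Taking coinvariants is right exact, so $\dim W_P\leq a+b$. On the other hand, $P$ acts faithfully on the semisimple module $\Lambda\otimes\Q$. The $b$ characters therefore have no common kernel, and $\rk P\leq b$. Altogether,
\[
\rk P+\dim W_P\leq a+2b\leq a+(p-1)b=m. \qedhere
\]
\end{proof}

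\begin{proof}[Proof of Theorem~\ref{step} for odd $n$]
Choose $P$ as in Lemma~\ref{inertia}. Since $f$ is equivariant, the composite $W\to A\to A/I_P$ factors through $W_P$. So in $A/I_P$, the ideal generated by $f(W)$ has $\dim W_P$ homogeneous generators of positive degree. We apply, in order, Lemma~\ref{growth}(a), Proposition~\ref{cones}, Krull's height theorem, and Lemmas~\ref{inertia} and \ref{lattice}:
\begin{align*}
\gamma_E(K')\geq\gamma_G(K')&\geq\dim A/(f(W))\\
&\geq\dim A/I_P-\dim W_P\\
&\geq\gamma_E(K)-\rk P-\dim W_P\\
&\geq\gamma_E(K)-m. \qedhere
\end{align*}
\end{proof}

\section{Even Spheres}

Now suppose that $n$ is even. Let $x_1,\ldots,x_m$ be the basis of $\Lambda$ coming from the spheres. We have
\[
\Big(\sum_i\lambda_ix_i\Big)^2=2\sum_{i<i'}\lambda_i\lambda_{i'}x_ix_{i'},
\]
so the only primitive elements of $\Lambda$ with square zero are the $\pm x_i$. Hence $E$ permutes these. As $E$ has odd order, we may change signs so that $E$ permutes the basis itself.

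We first adapt to $K$ the standard observation that an even class with square zero cannot transgress nontrivially when $2$ is invertible.

\begin{lemma}\label{evenlift}
Let $x$ be one of the $x_i$ and let $G\leq E$ be its stabilizer. Then $x\in H^n(X)$ is the restriction of a class in $H^n_G(X)$.
\end{lemma}

\begin{proof}
Pulling \eqref{triangle} back along $x:\F\to W$ gives a triangle in $\D(G)$
\[
K\longrightarrow L\longrightarrow\F[-n]\xrightarrow{\ \varphi\ }K[1],
\]
together with a map $L\to C_{\leq n}$. We must show that $\varphi=0$.

Consider the product $\mu:L\otimes L\to C_{\leq 2n}$. Since $2D<n$, the truncation of $L\otimes L$ to degrees below $n$ is $K\otimes K$. Its part in degrees $[n,2n)$ is $(K\otimes\F[-n])\oplus(\F[-n]\otimes K)$, and its part in degree $2n$ is $\F[-2n]$. Similarly, the product $K\otimes C_{\leq n}\to C_{\leq n+D}$ induces a map
\[
K\otimes W[-n]\longrightarrow\tau^{\geq n}C_{\leq 2n-1},
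\]
which is an equivalence by the K\"unneth formula. Truncation is functorial, so $\mu$ gives a commutative square of connecting maps
\[
\xymatrix{
\F[-2n] \ar[r]^-{(\delta_1,\delta_2)} \ar[d]_{x^2} & (K\oplus K)[1-n] \ar[d]^{(\mu_1,\mu_2)}\\
H^{2n}(X)[-2n] \ar[r] & (K\otimes W)[1-n].
}
\]
Here $\delta_1$ is $\varphi$ up to sign and shift, and $\mu_1=\mathrm{id}\otimes x$.

The symmetry of $L\otimes L$ exchanges the two copies of $K$, and it acts as the identity on $\F[-2n]$ because $n$ is even. It also preserves $\mu$ up to homotopy. Therefore $\mu_2\delta_2=\mu_1\delta_1$. Since $x^2=0$, the square gives $2\,\varphi\otimes x=0$. Finally, $\F x$ is a direct summand of the permutation module $W$ over $G$, and $2$ is a unit. Thus $\varphi=0$.
\end{proof}

To return from the stabilizers to $E$, we use the Evens norm \cite{Evens2}, in the form for finite coverings given in \cite{FM}. It sends a class $y\in H^n_G(X)$ of even degree to a class in $H^{n[E:G]}_E(X)$ whose restriction to $X$ is $\prod_{g\in E/G}g\cdot(y|_X)$.

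\begin{proof}[Proof of Theorem~\ref{step} for even $n$]
Choose one $x_i$ in each $E$-orbit, lift it by Lemma~\ref{evenlift}, and take the norm. The product of these norms is a class $e\in H^{mn}_E(X)$ restricting to $x_1\cdots x_m$. We may regard it as a map $\F[-mn]\to C_{\leq mn}$ in $\D(E)$. Consider the composite
\[
K[-mn]\xrightarrow{\ \mathrm{id}\otimes e\ }K\otimes C_{\leq mn}\longrightarrow K'\longrightarrow\tau^{\geq mn}K' .
\]
Since $D<n$, the cohomology of the target is $H^*(X')\cdot x_1\cdots x_m$, and the composite is an equivalence. So $K[-mn]$ is a retract of $K'$, and $\gamma_E(K')\geq\gamma_E(K)$.
\end{proof}

\section{The Final Count}

It remains to add up the contributions of the spheres.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $n_1>\dim Y$, the complex $K_0$ has cohomology $H^*(Y)$. Parts (b) and (c) of Lemma~\ref{growth} give $\gamma_E(K_0)\geq r-c(Y)$. At the other end, $X$ has no cohomology above degree $D_\ell$, so $K_\ell\simeq C$. Applying Theorem~\ref{step} for $j=1,\ldots,\ell$, we obtain
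\[
\gamma_E(C)\geq r-c(Y)-\kodd .
\]
By Theorem~\ref{quillen}, some point of $X$ has a stabilizer of at least this rank.
\end{proof}

\end{document}
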